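\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Vh}{V\!h}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathsf d}

\title[Complexes and lifts for $Lie_n^{(2)}$]{Acyclic complexes and Whitehouse lifts for the $S_n$-module $Lie_n^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exterior powers of Sundaram's modules $Lie_n^{(2)}$ add up to the regular representation of $S_n$, and the alternating sum of their symmetric powers vanishes. We realise the first identity by an explicit natural isomorphism, and the second by an explicit exact complex. This proves Sundaram's conjecture that the truncated alternating sums are true modules, and gives a positive formula for them. We also determine, for every $n$, all pairs of linear characters of the cyclic groups $C_{n-1}$ and $C_n$ for which the difference of the induced $S_n$-modules is a true module. A special case is her second conjecture: for $n\ge 3$, the function $p_1Lie_{n-1}^{(2)}-Lie_n^{(2)}$ is Schur-positive exactly when $n$ is not a power of $2$.
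\end{abstract}
\maketitle

\section{Introduction}

In this paper we settle the two conjectures of \cite{Su} on the variant $Lie_n^{(2)}$ of the Lie representation of $S_n$, and we construct complexes that explain its plethystic identities. The main theorem of \cite{Su} states that the exterior powers of these modules decompose the regular representation. Equivalently, the alternating sum of their symmetric powers is zero in each degree $n\geq 2$. The corresponding identity for $Lie_n$ comes from the acyclicity of the Whitney homology of the partition lattice, whose truncated alternating sums are true modules \cite{Su0}. Conjecture 1 of \cite{Su} asserts the same positivity for $Lie_n^{(2)}$; the first four truncations were treated there. Theorem~\ref{SymThm} proves it in full, by exhibiting the truncated sums as the cycles of an exact complex. Theorems~\ref{ExtThm} and~\ref{SymThm} also supply the complexes asked for in Questions 2.15 and 2.16 of \cite{Su}. Proposition~\ref{Top} gives a cohomological setting, in characteristic $2$, in response to Question 2.10. (We use the numbering of the arXiv version.)

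Conjecture 2 of \cite{Su}, checked there by computer for $n\le 32$, concerns an analogue of the Whitehouse module $p_1Lie_{n-1}-Lie_n$ \cite{RWh}. It is one case of a general problem: when does a module induced from a linear character of $C_n$ embed in one induced from a linear character of $C_{n-1}$? For faithful characters such an embedding appears in the work of Hanlon and Stanley \cite{HS} on Zagier's operator \cite{Z}; see also Denham \cite{D}. Theorem~\ref{LiftThm} solves the problem for all $n$ and all characters. There are two infinite families of exceptions, and sporadic ones for $n=9$ and $n=10$.

For large $n$ we combine the character bound of Fomin and Lulov \cite{FL} with lower bounds for degrees, a method used by Swanson \cite{Sw}. Hou \cite{Hou} and Oh \cite{Oh} recently proved other conjectures of Sundaram in this way, and we follow Hou in separating the diagrams with a long row or column from the rest. Their results concern characters induced from the single group $C_n$, where the main term of a multiplicity is $f^\lambda/n$. Here two such terms nearly cancel, leaving $f^\lambda/(n(n-1))$. Most small cases are handled by the factorisation underlying \cite{Z,HS}, and no computer calculation is needed.

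The results are stated and discussed in Section 2. The complexes are constructed in Section 3, and the classification is proved in Section 4.

\subsection{Preliminaries}
Our notation for symmetric functions is that of \cite{M}. We put $H(v)=\sum_{r\ge0}v^rh_r$ and $E=\sum_{r\geq 0}e_r$. In a plethysm such as $H(v)[F]=\sum_r v^rh_r[F]$, the variable $v$ is only a marker. We use the same symbol for an $S_n$-module and its Frobenius characteristic. The irreducible character indexed by $\lambda$ is $\chi^\lambda$, its degree is $f^\lambda$, and $\lambda'$ is the conjugate partition.

Let $C_n\le S_n$ be generated by an $n$-cycle $\gamma_n$. If $\beta^n=1$, write $\ell_n^\beta$ for the module induced from the character $\gamma_n\mapsto\beta$. It depends only on the order of $\beta$. Order $n$ gives $Lie_n$. For a prime $p$, the module $Lie_n^{(p)}$ of \cite{Su,Su2} is obtained when the order is the largest divisor of $n$ prime to $p$. Put $Lie=\sum_{n\geq1} Lie_n$ and $Lie^{(2)}=\sum_{n\ge1} Lie_n^{(2)}$. By \cite[Theorems 3.5 and 3.6]{Su},
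\begin{equation}\label{known}
E[Lie^{(2)}]=(1-p_1)^{-1},\qquad Lie^{(2)}=\sum_{i\ge0}Lie[p_{2^i}].
\end{equation}
The first equation determines $Lie^{(2)}$, degree by degree. We will also need the series
\begin{equation}\label{eta}
\eta=\sum_{j\ge2}s_{(2,1^{j-2})}=\sum_{j\ge 2}(p_1e_{j-1}-e_j)=1-(1-p_1)E
\end{equation}
and its iterates $\eta_0=p_1$, $\eta_{i+1}=\eta[\eta_i]=\eta_i[\eta]$.

For a complex vector space $X$, the tensor, symmetric and exterior algebras are $T(X)$, $\Sym(X)$ and $\Lambda(X)$. These are always formed in the ordinary sense, even if $X$ is graded. Suppose that a polynomial functor of $V$ is homogeneous of degree $n$ and has character $F$. Then its multilinear part, the $(1^n)$-weight space for $V=\C^n$, is an $S_n$-module with characteristic $F$. Passing to multilinear parts is exact, and composition of functors corresponds to plethysm \cite[Chapter I, Appendix A]{M}.

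\section{Complexes and lifts for $Lie_n^{(2)}$}

We begin with a model for $Lie^{(2)}$. It is suggested by the identity $Lie^{(2)}=\sum_i\eta_i$ of \cite[Theorem 2.11]{Su}, which imitates the derived series of the free Lie algebra \cite[8.6.12]{R}.

\begin{defn}
For $j\ge1$, let $K_j(X)$ be the cokernel of the injection
\begin{gather*}
\Delta:\Lambda^jX\longrightarrow\Lambda^{j-1}X\otimes X,\\
x_1\wedge\dots\wedge x_j\longmapsto\sum_t(-1)^{j-t}\,x_1\wedge\dots\widehat{x_t}\dots\wedge x_j\otimes x_t .
\end{gather*}
Thus $K_1=0$, and $K=\bigoplus_{j\ge2}K_j$ has character $\eta$. Put
\[
V_0=V,\quad V_{i+1}=K(V_i),\quad L(V)=\bigoplus_{i\ge0}V_i,\quad L_{\ge2}(V)=\bigoplus_{i\ge1}V_i=L(V_1).
\]
\end{defn}

As a functor of $V$, the space $V_i$ has character $\eta_i$ and begins in degree $2^i$. So $L(V)$ has only finitely many summands in each degree.

The complex of injective words on $n$ letters \cite{RW}, including the empty word, is the multilinear part in degree $n$ of $T(V)\otimes\Sym(V)$, with boundary
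\begin{equation}\label{inj}
\partial(x_1\cdots x_r\otimes s)=\sum_t(-1)^{t-1}x_1\cdots\widehat{x_t}\cdots x_r\otimes x_ts .
\end{equation}
The symmetric factor records the unused letters.

\begin{thm}\label{ExtThm}
The construction of Section 3 gives a natural isomorphism of graded spaces $\Lambda(L(V))\simeq T(V)$. In particular $L$ has character $Lie^{(2)}$. It also splits the complex of injective words into $S_n$-invariant subcomplexes $I_n^{(k)}$, $k\ge0$. The homology of $I_n^{(k)}$ lies in the top degree and has characteristic $e_k[Lie^{(2)}_{\ge2}]|_{\deg n}$.
\end{thm}

The existence of some natural isomorphism is equivalent to \eqref{known}. The point of the theorem is the construction, and its compatibility with $\partial$. The splitting is the counterpart for $Lie^{(2)}$ of the Hodge decomposition of Hanlon and Hersh \cite{HH}.

We turn to symmetric powers. Following \cite{Su}, define
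\[
\Vh_k(n)=h_{n-k}[Lie^{(2)}]|_{\deg n},\qquad U_k(n)=\sum_{i=0}^k(-1)^{k-i}\Vh_i(n).
\]
For $0\le k\le n-2$ put
\[
\theta_{n,k}=s_{(n-k,1^k)}+s_{(n-k-1,2,1^{k-1})},\qquad \Theta(v)=\sum_{n\ge2}\sum_{k=0}^{n-2}v^{n-k}\theta_{n,k},
\]
where the second Schur function is omitted if $k=0$ or $k=n-2$.

\begin{thm}\label{SymThm}
There is a natural differential $\dd$ on $\Sym(L(V))$, mapping $\Sym^r$ to $\Sym^{r+1}$, with the following properties.
\begin{enumerate}
\item For $n\ge2$, its multilinear part is an exact sequence of $S_n$-modules
\[
0\to \Vh_{n-1}(n)\to \Vh_{n-2}(n)\to\dots\to \Vh_0(n)\to0 .
\]
The kernel of $\dd$ on $\Vh_k(n)$ is $U_k(n)$. Hence $U_k(n)$ is a true module for all $0\le k\le n-1$.
\item The series $\mathcal U(v)=\sum_{n\ge2}\sum_{k=0}^{n-1}v^{n-k}U_k(n)$ is given by
\begin{equation}\label{Uformula}
\mathcal U(v)=\sum_{i\ge0}H(v)[\eta_0+\dots+\eta_{i-1}]\cdot\Theta(v)[\eta_i].
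\end{equation}
Equivalently, $\mathcal U(v)=\Theta(v)+H(v)\cdot\mathcal U(v)[\eta]$.
\item For $n\geq 2$, the same construction applied to $V_1$ makes the modules $h_{n-k}[Lie_{\ge2}^{(2)}]|_{\deg n}$ into a complex. Its only homology is the irreducible $s_{(2,1^{n-2})}$, at $k=n-1$.
\end{enumerate}
\end{thm}

Part (1) proves Conjecture 1 of \cite{Su}, and Part (3) is the analogue of a complex of Hersh and Reiner \cite{HR}. We note that $\dd$ is not a derivation of $\Sym(L(V))$.

\begin{ex}
For $n\ge5$, equation \eqref{Uformula} gives
\[
U_2(n)=s_{(n-2,1^2)}+s_{(n-3,2,1)}+h_{n-4}\,h_2[h_2].
\]
For $n=6$ this is $(6)+(5,1)+2(4,2)+(4,1^2)+2(3,2,1)+(2^3)$, in agreement with \cite[Table 3]{Su}.
\end{ex}

The formula also determines the onset of representation stability, that is, the least $n$ from which the multiplicity of $s_{(n-|\nu|,\nu)}$ is constant for every $\nu$.

\begin{cor}\label{Stab}
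For $k\ge1$, the sequence $U_k(n)$ stabilises exactly at $n=4k$.
\end{cor}

Next let $\Conf_n$ be the space of ordered configurations of $n$ points in $\C$. Let $F_n\subset \Conf_n$ be the Milnor fibre $\prod_{i<j}(z_i-z_j)^2=1$, with monodromy $\tau$. For a Young subgroup $S_\mu$, the rational Betti numbers of $\Conf_n/S_\mu$ are the dimensions of the $S_\mu$-invariants in Whitney homology. With coefficients in $\mathbb F_2$ one finds $Lie^{(2)}$ instead. This follows quickly from a theorem of F.~Cohen \cite{C}.

\begin{prop}\label{Top}
For $\mu\vdash n\ge2$ and $0\le k\le n-1$,
\begin{align*}
\dim \Vh_k(n)^{S_\mu}&=\dim H_k(\Conf_n/S_\mu;\mathbb F_2),\\
\dim U_k(n)^{S_\mu}&=\dim H_k(F_n/S_\mu;\mathbb F_2)^\tau .
\end{align*}
\end{prop}

These numbers are the coefficients of the monomial symmetric functions, so they determine the modules. By themselves they do not imply Schur positivity.

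We come to the lifting problem. For $\alpha^{n-1}=\beta^n=1$, put
\[
W_n(\alpha,\beta)=p_1\ell_{n-1}^\alpha-\ell_n^\beta .
\]
This virtual $S_n$-module restricts to $\ell^\alpha_{n-1}$. When both characters are faithful it is the Whitehouse module, up to a twist by the sign.

\begin{thm}\label{LiftThm}
Let $n\ge3$, and let $\alpha$ and $\beta$ have orders $a\mid n-1$ and $b\mid n$. Then $W_n(\alpha,\beta)$ is Schur-positive if and only if none of the following holds:
\begin{enumerate}
\item[(a)] $b\le2$;
\item[(b)] $a=1$, $n$ is even, and either $n\equiv2\pmod 4$ or $n/b$ is even;
\item[(c)] $n=9$, $b=3$ and $a\le4$;
\item[(d)] $n=10$ and $a=3$.
\end{enumerate}
Moreover, if $n\ge21$ and $\lambda_1,\lambda'_1\le n-3$, then the coefficient of $s_\lambda$ is nonnegative for all $\alpha$ and $\beta$.
\end{thm}

The remaining eight coefficients are given by \eqref{conj} and \eqref{low}. So for $n\ge21$ the negative part of $W_n(\alpha,\beta)$ is known exactly.

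\begin{cor}\label{LiftCor}
Let $n\ge3$.
\begin{enumerate}
\item $p_1Lie_{n-1}^{(2)}-Lie_n^{(2)}$ is Schur-positive if and only if $n$ is not a power of $2$.
\item For an odd prime $p$, the function $p_1Lie_{n-1}^{(p)}-Lie_n^{(p)}$ fails to be Schur-positive exactly when, for some $k\ge1$, we have $n=p^k$, or $n=2p^k$, or $n=p^k+1\equiv2\pmod4$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $a$ and $b$ are the parts of $n-1$ and $n$ prime to $p$, so (c) and (d) never occur. Condition (a) says that $n$ is a power of $p$ or twice one. In (b), $n-1$ must be an odd power of $p$, by which we mean an odd number $p^k$ with $k\geq1$. This forces $p$ to be odd and $b=n$, and (b) reduces to $n\equiv2\pmod4$.
\end{proof}

Part (1) is Conjecture 2 of \cite{Su}. The value $n=2$ has to be excluded from that statement, since $p_1^2-h_2=e_2$.

\section{The tensor and symmetric algebras}

Both constructions proceed by passing repeatedly from a space $X$ to $K(X)$. All our functors commute with direct limits, so in the two lemmas we may assume that $X$ is finite-dimensional.

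Declare the elements of $X$ to be odd, and let $[\ ,\ ]$ be the supercommutator on $T(X)$. Let $\g=\bigoplus_{j\ge1}\g_j$ be the Lie superalgebra generated by $X$, and put $\g'=\bigoplus_{j\ge2}\g_j$. Define $\varphi:K_j(X)\to\g_j$ by
\[
x_1\wedge\dots\wedge x_{j-1}\otimes y\longmapsto\sum_{w\in S_{j-1}}\sgn(w)\,[x_{w(1)},[\dots,[x_{w(j-1)},y]\dots]].
\]
The innermost bracket is symmetric in its two arguments, so the image of $\Delta$ is killed and $\varphi$ is well defined. Extend $\varphi$ to an algebra map $T(K(X))\to T(X)$. Let $\Alt:\Lambda(X)\to T(X)$ send $x_1\wedge\dots\wedge x_r$ to $\frac1{r!}\sum_w\sgn(w)x_{w(1)}\cdots x_{w(r)}$.

\begin{lem}\label{elim}
The map $z\otimes\xi\mapsto\varphi(z)\Alt(\xi)$ is an isomorphism
\[
T(K(X))\otimes\Lambda(X)\longrightarrow T(X).
\]
\end{lem}

\begin{proof}
The brackets $[x_1,[\dots,[x_{j-1},x_j]\dots]]$ span $\g_j$. The operators $\operatorname{ad}x$, $x\in X$, anticommute on $\g'/[\g',\g']$. Hence for $j\geq2$ these brackets give a surjection from $\Lambda^{j-2}X\otimes\Sym^2X$ onto the degree $j$ part of $\g'/[\g',\g']$. By the Pieri rule, the source is the sum of the Schur functors of shapes $(3,1^{j-3})$ and $(2,1^{j-2})$, the first being absent if $j=2$. The first summand is spanned by the elements $\xi\wedge x\otimes x^2$, and these map to zero because $[x,[x,x]]=0$. The second is the image of $\Lambda^{j-1}X\otimes X$. Therefore $\g'=\varphi(K(X))+[\g',\g']$, and by induction on the degree $\varphi(K(X))$ generates $\g'$.

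The Poincar\'e--Birkhoff--Witt theorem for $\g$ now shows that our map is onto. By \eqref{eta} the two sides have the same character, $E/(1-\eta)=1/(1-p_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ExtThm}]
Apply Lemma~\ref{elim} to $X=V_0,V_1,\dots$ in turn, each time declaring all of $X$ to be odd. This gives
\[
T(V)\simeq T(V_i)\otimes\Lambda(V_{i-1})\otimes\dots\otimes\Lambda(V_0).
\]
In degrees below $2^i$ the first factor is $\C$. In the limit we obtain $T(V)\simeq\Lambda(L(V))$, and by \eqref{known} the character of $L$ is $Lie^{(2)}$. In the same way $T(V_1)\simeq\Lambda(L_{\ge2}(V))$.

Choose a basis $(u_i)$ of $V$, and let $\partial_i$ be the odd derivation of $T(V)$ with $\partial_iu_j=\delta_{ij}$. The boundary \eqref{inj} is $\sum_i\partial_i\otimes u_i$. Since $\partial_i[x,y]=[\partial_ix,y]-[x,\partial_iy]$ for $x\in V$, and scalars are central, induction shows that $\partial_i$ kills $\g'$. So it kills $\varphi(T(V_1))$. On $\Alt(\Lambda(V))$ it acts as contraction. Thus for homogeneous $z\in T(V_1)$,
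\[
\partial(\varphi(z)\Alt(\xi)\otimes s)=(-1)^{\deg z}\varphi(z)\,\partial(\Alt(\xi)\otimes s),
\]
and $\partial$ acts on $\Lambda(V)\otimes\Sym(V)$ as the Koszul differential, whose homology is $\C$. Consequently $T(V)\otimes\Sym(V)$ is the direct sum of the subcomplexes
\[
\Lambda^k(L_{\ge2}(V))\otimes\Lambda(V)\otimes\Sym(V),\qquad k\ge0,
\]
with homology $\Lambda^k(L_{\ge2}(V))$. In degree $n$ this homology consists of combinations of words of length $n$. Let $I_n^{(k)}$ be the multilinear part.
\end{proof}

For the symmetric algebra we use the classical resolution of the square of the maximal ideal of a polynomial ring \cite{BE}. Put
\[
R(X)=\Sym^{\ge2}(X)\ \oplus\ \bigl(\Sym(X)\otimes K(X)\bigr).
\]
Let $\dd$ vanish on $\Sym^{\ge2}(X)$. On $\Sym(X)\otimes K_2(X)$ put $\dd(s\otimes x\otimes y)=sxy$. On $\Sym(X)\otimes K_j(X)$, $j\ge3$, put
\[
\dd(s\otimes x_1\wedge\dots\wedge x_{j-1}\otimes y)=\sum_t(-1)^{t-1}sx_t\otimes x_1\wedge\dots\widehat{x_t}\dots\wedge x_{j-1}\otimes y .
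\]
We regard $R(X)$ as a subspace of $\Sym(X\oplus K(X))$. Then $\dd$ raises the number of factors by one.

\begin{lem}\label{res}
$(R(X),\dd)$ is an exact complex. If $v$ marks the number of factors, its space of cycles has character $\Theta(v)$.
\end{lem}

\begin{proof}
Write $S=\Sym(X)$. The map $\Delta$ commutes with the Koszul differential, by coassociativity of $\Lambda(X)$. So we have a short exact sequence of complexes, given in homological degree $r\ge0$ by
\[
0\to S\otimes\Lambda^{r+1}X\to S\otimes\Lambda^rX\otimes X\to S\otimes K_{r+1}(X)\to0 .
\]
The first two complexes have homology only for $r=0$, equal to $\Sym^{\ge1}(X)$ and $X$ respectively. The induced map between these is the projection. Hence the third has homology only for $r=1$, and the connecting map $s\otimes x\otimes y\mapsto sxy$ identifies it with $\Sym^{\ge2}(X)$. This proves exactness.

In degree $n$ in $X$, the terms with $n-k$ factors have character $h_n=\theta_{n,0}$ for $k=0$. For $1\le k\le n-1$ the Pieri rule gives their character as
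\[
h_{n-k-1}s_{(2,1^{k-1})}=\theta_{n,k}+\theta_{n,k-1},
\]
with $\theta_{n,n-1}=0$. By exactness and induction on $k$, the cycles have character $\theta_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SymThm}]
We claim that
\begin{equation}\label{split}
\Sym(L(V))=\C\oplus V\oplus\bigoplus_{i\ge0}\Sym(V_0\oplus\dots\oplus V_{i-1})\otimes R(V_i).
\end{equation}
Consider a nonempty product of elements of the spaces $V_i$, and let $i$ be the largest index that occurs. If it occurs at least twice, the product belongs to summand $i$, through $\Sym^{\ge2}(V_i)$. If it occurs once and $i\ge1$, the product belongs to summand $i-1$, through $\Sym(V_{i-1})\otimes K(V_{i-1})$. Otherwise it lies in $V$. This proves \eqref{split}.

Define $\dd$ to be zero on $\C\oplus V$, and $1\otimes\dd$ on each of the other summands. By Lemma~\ref{res} the homology is $\C\oplus V$, so the complex is exact in each degree $n\ge2$. The multilinear part of $\Sym^{n-k}(L(V))$ in degree $n$ is $\Vh_k(n)$, and Part (1) follows.

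The cycles in summand $i$ have character $H(v)[\eta_0+\dots+\eta_{i-1}]\,\Theta(v)[\eta_i]$, which gives \eqref{Uformula}. Separating the term $i=0$ gives the recurrence in Part (2).

Finally, replace $V$ by $V_1$. Then $\Sym(L_{\ge2}(V))$ has homology $\C\oplus V_1$. In degree $n\geq2$ this is $K_n(V)$, lying in $\Sym^1$. This is Part (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Stab}]
The recurrence gives $U_k(n)=\theta_{n,k}+\sum_mh_{n-m}\,r_{k,m}$. Here $r_{k,m}$ is the degree $m$ part of the coefficient of $v^{m-k}$ in $\mathcal U(v)[\eta]$; it is Schur-positive and independent of $n$. A term $v^{r-l}U_l(r)[\eta]$ contributes only if $m\ge2r$ and $k=m-r+l$, and this forces $m\le2k$. For $k\ge2$ we find $r_{k,2k}=h_k[h_2]$, which contains $s_{(2k)}$.

By the Pieri rule, the multiplicities in $h_{n-|\rho|}s_\rho$ are nondecreasing in $n$ and stabilise exactly at $n=|\rho|+\rho_1$. This is at most $4k$ here, with equality for $\rho=(2k)$. The term $\theta_{n,k}$ stabilises exactly at $k+3\le4k$, which also settles $k=1$.
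\end{proof}

\begin{proof}[Proof of Proposition~\ref{Top}]
The free algebra over the little discs operad on a set of $r$ colours is homotopy equivalent to the disjoint union of the spaces $\Conf_{|\mu|}/S_\mu$, for $\mu\in\mathbb N^r$. By Cohen's theorem \cite[Theorem 3.1]{C} (see also \cite{BC}), its mod $2$ homology is a polynomial algebra on the classes $\xi^iy$, $i\ge0$. Here $y$ runs over a Hall basis of Lie monomials in the colours, and a monomial with $m$ letters has homological degree $m-1$. The operation $\xi$ doubles the content $\mu$ and sends degree $e$ to $2e+1$.

So every generator of content $\mu$ has degree $|\mu|-1$, and the generators are enumerated by $\sum_iLie[p_{2^i}]=Lie^{(2)}$. A product of $n-k$ generators with $n$ letters in all has degree $k$. Hence $\dim H_k(\Conf_n/S_\mu;\mathbb F_2)$ is the coefficient of $m_\mu$ in $\Vh_k(n)$, which is $\dim \Vh_k(n)^{S_\mu}$.

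The discriminant fibres $\Conf_n/S_\mu$ over $\C^*$, with fibre $F_n/S_\mu$. Let $r_k=\dim H_k(F_n/S_\mu;\mathbb F_2)^\tau$. The kernel and cokernel of $\tau-1$ have equal dimension, so the Wang sequence gives $\dim H_k(\Conf_n/S_\mu;\mathbb F_2)=r_k+r_{k-1}$. Now take alternating sums.
\end{proof}

\section{Modules induced from $C_{n-1}$ and $C_n$}

In this section we prove Theorem~\ref{LiftThm}. Let $w_\lambda=w_\lambda(\alpha,\beta)$ be the coefficient of $s_\lambda$ in $W_n(\alpha,\beta)$. By Frobenius reciprocity, $w_\lambda=A_\lambda-B_\lambda$, where $A_\lambda$ and $B_\lambda$ are the multiplicities of the eigenvalue $\alpha$ of $\gamma_{n-1}$ and the eigenvalue $\beta$ of $\gamma_n$ on the irreducible indexed by $\lambda$. Tensoring with the sign gives
\begin{equation}\label{conj}
w_{\lambda'}(\alpha,\beta)=w_\lambda\bigl((-1)^n\alpha,(-1)^{n-1}\beta\bigr).
\end{equation}
Call $(\alpha,\beta)$ \emph{admissible} if none of (a)--(d) holds. The substitution in \eqref{conj} preserves admissibility. Note that (b) says: $\alpha=1$, $n$ is even, and one of $\pm\beta$ is the square of an $n$th root of unity.

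Let $D$ be the set of integers $d\ge2$ dividing $n$ or $n-1$. For $d\in D$, let $N_d\in\{n-1,n\}$ be the multiple of $d$, and put $m_d=N_d/d$. Let $\chi_d$ be the value of $\chi^\lambda$ on a product of $m_d$ disjoint $d$-cycles. The group $C_{N_d}$ contains $\phi(d)$ elements of order $d$, all of this type. Hence
\[
\Bigl|w_\lambda-\frac{f^\lambda}{n(n-1)}\Bigr|\le\varepsilon(\lambda):=\sum_{d\in D}\frac{\phi(d)}{N_d}\,|\chi_d| .
\]
Since $w_\lambda$ is an integer, it is nonnegative for all $\alpha,\beta$ as soon as
\begin{equation}\label{star}
\varepsilon(\lambda)<1+\frac{f^\lambda}{n(n-1)} .
\end{equation}
Both sides of \eqref{star} are unchanged by conjugating $\lambda$. We call $n-\max(\lambda_1,\lambda_1')$ the \emph{depth} of $\lambda$.

\subsection{The exceptions}

\begin{lem}\label{necessary}
If $(\alpha,\beta)$ is not admissible, some $w_\lambda$ is negative. If it is admissible and $n\ge4$, then $w_\lambda\ge0$ for all $\lambda$ of depth at most $2$.
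\end{lem}

\begin{proof}
Let $\sigma$ be the number of square roots of $\alpha$ among the $(n-1)$th roots of unity, and $\sigma'$ the number of square roots of $\beta$ among the $n$th roots of unity. On the reflection representation, $\gamma_{n-1}$ has each $(n-1)$th root of unity as a simple eigenvalue, and $\gamma_n$ has each $n$th root other than $1$. The exterior square of this representation is $s_{(n-2,1^2)}$, and its symmetric square is $s_{(n)}+s_{(n-1,1)}+s_{(n-2,2)}$. Write $[P]$ for $1$ or $0$ according as $P$ is true or false. Counting pairs of eigenvalues gives, for $n\ge4$,
\begin{equation}\label{low}
\begin{aligned}
w_{(n)}&=[\alpha=1]-[\beta=1],& w_{(n-2,2)}&=\tfrac12(1+\sigma-\sigma')-[\alpha=1],\\
w_{(n-1,1)}&=[\beta=1],& w_{(n-2,1^2)}&=\tfrac12(1-\sigma+\sigma')-[\beta=1].
\end{aligned}
\end{equation}
If $n$ is even then $\sigma=1$ and $\sigma'\in\{0,2\}$; if $n$ is odd the roles are reversed. So $w_{(n-2,2)}<0$ exactly when $n$ is even, $\alpha=1$ and $\sigma'=2$. The other three numbers are nonnegative when $\beta\ne1$. With \eqref{conj}, this proves the second assertion and shows that (b) is an obstruction.

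In case (a) we may assume $\beta=1$, by \eqref{conj}. If $\alpha\ne1$ then $w_{(n)}=-1$. If $\alpha=1$ and $n$ is odd, then $w_{(1^n)}=-1$. If $\alpha=1$ and $n$ is even, we are in case (b).

In case (c) take $\lambda=(3^3)$. Then $f^\lambda=42$ and $(\chi_2,\chi_4,\chi_8,\chi_3,\chi_9)=(-6,2,0,6,0)$. So $A_\lambda=(42-6\pm4)/8\le5$, while $B_\lambda=(42+12)/9=6$.

In case (d) we may assume $b=10$, by (a) and \eqref{conj}. Take $\lambda=(5,5)$. Then $f^\lambda=42$ and $(\chi_3,\chi_9,\chi_2,\chi_5,\chi_{10})=(-3,0,-10,2,0)$. So $A_\lambda=(42-6)/9=4$, while $B_\lambda=(42+10-2)/10=5$.
\end{proof}

\subsection{An embedding of eigenspaces}

The next lemma is the mechanism behind the results of \cite{HS,D}, and the factorisation it uses goes back to \cite{Z}. We include the short proof.

\begin{lem}\label{zagier}
If $ab\nmid k(k-1)$ for all $2\le k\le n-1$, then $W_n(\alpha,\beta)$ is Schur-positive. This applies if $b=n$ is a prime power, and also if $a=n-1$ is a prime power and $b\ge3$.
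\end{lem}

\begin{proof}
Put $q=\beta/\alpha$. It has order $ab$, and $q^{-n}=\alpha$, $q^{1-n}=\beta$. The elements $t_i=q\cdot(i,i+1)$ of $\C S_n$ satisfy the braid relations. Put
\[
x_i=t_{n-1}t_{n-2}\cdots t_i\quad(x_n=1),\qquad y_i=t_{n-1}x_i,\qquad T_i=x_i+\dots+x_n .
\]
We have $x_it_l=t_{l-1}x_i$ for $i<l\le n-1$, and therefore $y_ix_{l+1}=x_lx_i$ for $i\le l\le n-1$. Summing over $l$ gives
\begin{equation}\label{fact}
T_i(1-x_i)=(1-y_i)T_{i+1}.
\end{equation}
Let $k=n-i+1$. Then $x_i$ is $q^{k-1}$ times a $k$-cycle, and $y_i$ is $q^k$ times a $(k-1)$-cycle. So $x_i^k=y_i^{k-1}=q^{k(k-1)}$, and by hypothesis $1-x_i$ and $1-y_i$ are invertible for $2\le i\le n-1$. Since $T_n=1$, equation \eqref{fact} shows that $T_2$ is invertible. By the case $i=1$, on any module $T_2$ embeds $\ker(1-x_1)$ in $\ker(1-y_1)$. These are the $\beta$-eigenspace of an $n$-cycle and the $\alpha$-eigenspace of an $(n-1)$-cycle. Hence $B_\lambda\le A_\lambda$.

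A prime power dividing $k(k-1)$ divides $k$ or $k-1$. This settles the case $b=n$. If $a=n-1$ it leaves only $k=n-1$, which would require $b\mid n-2$ and so $b\le2$.
\end{proof}

\subsection{Characters and degrees}

Suppose that exactly $t$ hook lengths $h$ of a partition $\nu$ are divisible by $d$; then $t\le|\nu|/d$. Let $(\nu^1,\dots,\nu^d)$ be the $d$-quotient of $\nu$. The number of ways of reaching the $d$-core by successively removing rim hooks of size $d$ is \cite[Section 2.7]{JK}
\begin{equation}\label{quot}
f_d(\nu)=\frac{t!}{\prod_{d\mid h}(h/d)}=\binom{t}{|\nu^1|,\dots,|\nu^d|}\prod_if^{\nu^i}.
\end{equation}
Clearly $f_d(\nu)\le t!$. Also $f_d(\nu)\le f^\nu$, since different removal sequences refine to different standard tableaux. By the Murnaghan--Nakayama rule, $|\chi_d|\le f_d(\lambda)$, and $\chi_d=0$ unless exactly $m_d$ hook lengths of $\lambda$ are divisible by $d$.

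For $j\le n/2$ write
\[
g_j=f^{(n-j,j)}=\binom nj\frac{n-2j+1}{n-j+1}.
\]

\begin{lem}\label{row}
Let $\lambda=(r,\mu)$ with $\mu\vdash j=n-r$.
\begin{enumerate}
\item For each $d\in D$ there is an integer $t\le j/d$ with
\[
|\chi_d|\le\binom{m_d}{t}\min(f^\mu,t!).
\]
\item Let $\mu^*$ be the partition of $j$ all of whose parts, except possibly the last, equal $r$. Then $f^\lambda/f^\mu\ge f^{(r,\mu^*)}/f^{\mu^*}$. In particular $f^\lambda\ge f^\mu g_j$ if $j\le n/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), assume $\chi_d\ne0$, and let $t$ be the number of hook lengths of $\mu$ divisible by $d$. The first row of $\lambda$ contains $m_d-t$ more, and they are distinct. So \eqref{quot} gives $f_d(\lambda)\le\binom{m_d}{t}f_d(\mu)$.

Part (2) is proved for $j<n/2$ in \cite[Section 5]{Hou}, and the argument extends. We have
\[
\frac{f^\lambda}{f^\mu}=\frac{n!}{j!\,\prod_{i=1}^r(r-i+1+\mu_i')} .
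\]
If $\mu'_1\ge\mu'_r+2$, move a box from the last longest column of $\mu$ to the first shortest one among its first $r$ columns. Two factors $x,x'$ with $x-x'\ge3$ become $x-1,x'+1$, so the product increases. The process ends at $\mu^*$.
\end{proof}

Define $G(15)=5005$, $G(n)=9000\cdot2^{n-16}$ for $16\le n\le21$, and $G(n)=288000\,(n/21)^5$ for $n\ge21$.

\begin{lem}\label{fat}
If $n\ge15$ and $\lambda_1,\lambda'_1<n/2$, then $f^\lambda\ge G(n)$.
\end{lem}

\begin{proof}
Assume $r=\lambda_1\ge\lambda_1'$, and write $\lambda=(r,\mu)$. Suppose first that $n=2r+1$. Then $\mu\vdash r+1$ is neither a row nor a column, so $f^\mu\ge r=f^{(r,1)}$. Lemma~\ref{row} gives
\[
f^\lambda\ge f^{(r,r,1)}=\binom{2r+1}{r}\frac r{r+2}.
\]
For $n=15,17,19,21$ this equals $5005$, $19448$, $75582$, $293930$, and it more than triples at each later step. So it is at least $G(n)$.

Next let $n=15$ and $r\le6$. Apart from the shapes of depth at most $1$, the irreducibles of $S_9$ have degree at least $27$, and those of $S_{10}$ at least $35$ (see the tables in \cite{JK}). For $r=6$, Lemma~\ref{row} gives $f^\lambda/f^\mu\ge 15!/(9!\cdot8064)>446$, so $f^\lambda>446\cdot27$. For $r=5$ it gives $f^\lambda\ge143\cdot35=5005$. For $r=4$ we have $\lambda=(4,4,4,3)$, of degree $24024$.

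Now let $n\ge16$ and $2r\le n-2$, and use induction. Removing any corner of $\lambda$ preserves the hypothesis. If $\lambda$ is not a rectangle, it follows that $f^\lambda\ge2G(n-1)\ge G(n)$. The rectangles with $n\le23$ are $(4^4)$, $(6^3)$, $(5^4)$ and $(7^3)$, of degrees $24024$, $87516$, $1662804$ and $1385670$. A rectangle with $n\ge24$ has sides at most $n/3$. It contains two partitions of $n-2$, both satisfying the hypothesis, so $f^\lambda\ge2G(n-2)\ge G(n)$.
\end{proof}

We will use the theorem of Fomin and Lulov \cite[Theorem 1.1]{FL}: if $\nu\vdash N=dm$, then
\begin{equation}\label{FL}
|\chi^\nu(d^m)|\le\frac{m!\,d^m}{(N!)^{1/d}}\,(f^\nu)^{1/d}.
\end{equation}
Recall that $m!\le e\sqrt m\,(m/e)^m$ and $N!\ge\sqrt{2\pi N}(N/e)^N$. For $N\ge20$ the constant in \eqref{FL} is therefore at most
\begin{equation}\label{const}
e\sqrt{N/d}\;(2\pi N)^{-1/(2d)}\le\sqrt{eN/\log(2\pi N)}<0.76\sqrt N,
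\end{equation}
where the middle expression is the maximum over real $d>0$.

\begin{prop}\label{est}
Let $\lambda$ have depth $j\ge3$. Then \eqref{star} holds if $n\ge21$. It also holds if $n\in\{15,16\}$ and $\lambda\ne(8,8),(2^8)$.
\end{prop}

\begin{proof}
Assume $\lambda=(n-j,\mu)$ with $\lambda_1\ge\lambda_1'$, and write $f=f^\lambda$. Note that $\sum_{d\in D}\phi(d)=2n-3$ and $\sum_{d\in D}\phi(d)/N_d\le2-2/n$.

\smallskip\noindent\emph{Depth $3$.}
By Lemma~\ref{row}, $|\chi_d|\le m_d$ for $d=2,3$, and $|\chi_d|\le1$ otherwise. So
\[
\varepsilon(\lambda)\le\Bigl(2-\frac2n\Bigr)+\Bigl(\frac12-\frac1n\Bigr)+\Bigl(\frac23-\frac2n\Bigr)=\frac{19}6-\frac5n .
\]
Since $g_3=n(n-1)(n-5)/6$, the right side of \eqref{star} is at least $(n+1)/6$. This suffices for $n\ge21$. Moreover $\chi_n=0$ unless $\lambda$ is a hook, and $\chi_{n-1}=0$ for hooks of positive depth. For $n=15,16$ this lowers our bound by at least $3/7$, which again suffices.

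\smallskip\noindent\emph{Depth $4$ or $5$, with $n\ge21$.}
Now $|\chi_2|\le m_2(m_2-1)$, while $|\chi_d|\le m_d$ for $d=3,4,5$, and $|\chi_d|\le1$ otherwise. Since $g_5\geq g_4$ and $n^2-15n-70>0$,
\[
\varepsilon(\lambda)<\frac{n-2}4+\frac23+\frac12+\frac45+2<\frac{(n-2)(n-7)}{24}=\frac{g_4}{n(n-1)}\le\frac f{n(n-1)} .
\]

\smallskip\noindent\emph{Depth at least $6$, with $n\ge21$.}
Put $y=32000\,(n/21)^4$. We claim that
\begin{equation}\label{unif}
|\chi_d|\le0.76\sqrt n\;f\,y^{1/d-1}\qquad(d\in D).
\end{equation}

Suppose first that $j\le n/2$. For $t\le j/d$ we have
\[
\binom{m_d}{t}^d\le\binom{dm_d}{dt}\le\binom nj\le(j+1)g_j .
\]
So Lemma~\ref{row} gives $|\chi_d|/f\le\sqrt{n/2+1}\;g_j^{1/d-1}$. As $\sqrt{n/2+1}\le0.76\sqrt n$, it remains to show that $g_j\ge y$. The sequence $g_j=\binom{n+1}j\frac{n+1-2j}{n+1}$ is log-concave in $j$, so we need only check $j=6$ and $j=\lfloor n/2\rfloor$. The ratio $g_6/n^4$ increases with $n$, and $g_6=33915$ for $n=21$. The number $g_{\lfloor n/2\rfloor}$ is the Catalan number of index $\lceil n/2\rceil$. It is $58786>y$ for $n=21,22$, and it at least triples when $n$ grows by $2$. This proves \eqref{unif} for $j\le n/2$.

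Suppose next that $j>n/2$, and let $z\le\sqrt{2n}$ be the number of corners of $\lambda$. If $d\mid n$, apply \eqref{FL} to $\lambda$. If $d\mid n-1$, apply it to the $z$ constituents of the restriction to $S_{n-1}$, and use the concavity of $x^{1/d}$. In both cases \eqref{const} gives
\[
|\chi_d|\le0.76\sqrt n\;z\,(f/z)^{1/d}=0.76\sqrt n\;f\,(f/z)^{1/d-1}.
\]
By Lemma~\ref{fat}, $f/z\ge G(n)/\sqrt{2n}\ge y$. This completes the proof of \eqref{unif}.

Since $\sum_{d\in D}\phi(d)=2n-3$, we have $\sum_{d\in D}\phi(d)y^{1/d}\le\Psi$, where
\[
\Psi=y^{1/2}+2y^{1/3}+2y^{1/4}+4y^{1/5}+2y^{1/6}+(2n-14)y^{1/7}.
\]
Hence
\[
\varepsilon(\lambda)\le\frac f{n(n-1)}\cdot\frac{0.76\,n^{3/2}\,\Psi}{y}.
\]
Each of the six terms of $n^{3/2}\Psi/y$ decreases for $n\ge21$. At $n=21$ we have $\Psi<436$ and $0.76\,n^{3/2}<73.2$, and $436\cdot73.2<32000$. This proves \eqref{star}.

\smallskip\noindent\emph{Depth at least $4$, with $n=15$ or $16$.}
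For $4\le j\le7$, Lemma~\ref{row} gives $f\ge f^\mu g_j$ and $\varepsilon(\lambda)\le f^\mu\varepsilon_j$, where
\[
\varepsilon_j=\sum_{d\in D}\frac{\phi(d)}{N_d}\binom{m_d}{\lfloor j/d\rfloor}.
\]
Table 1 shows that $\varepsilon_j<g_j/(n(n-1))$ in each case.

\begin{center}
{\small\bf Table 1: Upper bounds for $\varepsilon_j$, lower bounds for $g_j/(n(n-1))$}\\[4pt]\nopagebreak
\begin{tabular}{|c|cccc|cccc|}\hline
&\multicolumn{4}{c|}{$n=15$}&\multicolumn{4}{c|}{$n=16$}\\
$j$&4&5&6&7&4&5&6&7\\ \hline
$\varepsilon_j$&3.83&4.36&6.03&6.46&4.47&5.00&7.42&7.42\\
$g_j/(n(n-1))$&4.33&7.80&9.53&6.80&5.25&10.61&15.16&14.30\\ \hline
\end{tabular}
\end{center}
\smallskip

Let $j\ge8$. We always have $|\chi_d|\le m_d!$. Maximising the last expression in \eqref{quot} gives $|\chi_3|\le40$ in both degrees, and $|\chi_2|\le210$ for $n=15$. For $n=15$, Lemma~\ref{fat} gives $f\ge5005$, and
\[
\varepsilon(\lambda)\le\frac{210+12+6}{14}+\frac{80+24+8}{15}<24<1+\frac{5005}{210}.
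\]
For $n=16$ we have $f\ge9000$. Indeed, for $j>8$ this is Lemma~\ref{fat}. For $j=8$ the partition $\mu$ is neither a row nor a column, so $f\ge7g_8=10010$. Now \eqref{FL} gives $|\chi_2|\le2.26\sqrt f$, and therefore
\[
\varepsilon(\lambda)\le\frac{2.26\sqrt f+48+8+8}{16}+\frac{80+24+8}{15}<\frac f{240}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{LiftThm}}

Necessity is contained in Lemma~\ref{necessary}, and the last assertion of the theorem in Proposition~\ref{est}. Let $(\alpha,\beta)$ be admissible. The same two results prove Schur positivity for $n\ge21$ and for $n=15$.

For $n=16$, by \eqref{conj}, only $\lambda=(8,8)$ is left. Here $f^\lambda=1430$ and
\[
(\chi_2,\chi_4,\chi_8,\chi_{16})=(70,6,2,0),\qquad(\chi_3,\chi_5,\chi_{15})=(-10,0,0).
\]
Thus $A_\lambda\ge(1430-20)/15=94$. For $b=4,8,16$ we get $B_\lambda=94,93,85$ respectively, so $w_\lambda\ge0$.

For the other values $n\le20$, admissibility has the following consequences:
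\begin{itemize}
\item if $n$ is prime or $n=4$, then $b=n$;
\item if $n=6,10,14$ or $18$, then $a=n-1$;
\item if $n=8$ or $9$, then $a=n-1$ or $b=n$;
\item if $n=12$ or $20$, then $a=n-1$ or $a=1$.
\end{itemize}
Lemma~\ref{zagier} covers all of these except $n\in\{12,20\}$ with $\alpha=1$.

In that case $n-1$ is prime. Let $\alpha'$ have order $n-1$. Then
\[
w_\lambda(1,\beta)=w_\lambda(\alpha',\beta)+\chi_{n-1},
\]
and the first term on the right is nonnegative by Lemma~\ref{zagier}. So we need only treat shapes of depth at least $3$ with $\chi_{n-1}<0$. By the Murnaghan--Nakayama rule these are $\lambda=(n-j,2,1^{j-2})$ with $j$ even and $4\le j\le n-4$, and for them $\chi_{n-1}=-1$. The Pieri rule gives
\[
s_\lambda=p_1s_{(n-j,1^{j-1})}-h_{n-j}e_j .
\]
Hence $f^\lambda=n\binom{n-2}{j-1}-\binom nj$, which is at least $945$ for $n=12$ and at least $11475$ for $n=20$. For $d\in D$ dividing $n$, the value $-\chi_d$ is a trace on $\Lambda^j\C^n$. So $|\chi_d|$ is $\binom{n/d}{j/d}$ if $d\mid j$, and zero otherwise. For $n=12$ and $n=20$ respectively, we obtain
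\begin{align*}
\varepsilon(\lambda)&\le\frac{10}{11}+\frac{20+10\cdot6}{12}<8<1+\frac{945}{132},\\
\varepsilon(\lambda)&\le\frac{18}{19}+\frac{252+18\cdot10}{20}<23<1+\frac{11475}{380}.
\end{align*}
Thus \eqref{star} holds, and the proof is complete.\qed

\end{document}
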